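\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\title{Long monotone paths in worst-case edge-labelings of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
The altitude $m(G)$ of a graph $G$ is the largest $k$ such that every ordering of the edges of $G$ contains an increasing path of length $k$. Graham and Kleitman proved in 1973 that every edge-ordered graph of average degree $d$ has an increasing \emph{trail} of length $d$. It is a long-standing problem to understand how much of this bound survives for paths. For the random graph $G_{n,p}$, the published bounds are linear in $np$ only below $p=n^{-1/2}$.

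We show that with high probability $m(G_{n,p})=\Theta(np)$ for all $\log n/n\ll p\le n^{-\eps}$. We also find the leading term of the loss caused by self-avoidance: if $np=n^{\beta}$, then $m(G_{n,p})=(1-\beta+O(\beta^2))np$. Some loss turns out to be unavoidable in every graph. An $n$-vertex graph of maximum degree $\Delta=n^{\beta}$ always has altitude at most $(1-\Omega(\beta))\Delta$. Finally, we disprove the conjecture that the $d$-dimensional hypercube has altitude $d$.
\end{abstract}

\section{Introduction}

A \emph{labeling} of a graph $G$ is a bijection $f:E(G)\to\{1,\ldots,e(G)\}$. A trail or a path is \emph{increasing} if the labels of its edges increase from its first edge to its last, and its \emph{length} is its number of edges. The \emph{altitude} $m(G)$ is the largest $k$ such that every labeling of $G$ has an increasing path of length $k$. We write $m^*(G)$ for the same parameter with trails in place of paths.

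The study of these parameters was started by Chv\'atal and Koml\'os \cite{CK} in 1971. Trails are well understood. Graham and Kleitman \cite{GK} proved that $m^*(G)\ge d$ whenever $G$ has average degree $d$. Labeling the color classes of a proper edge-coloring one after another gives, by Vizing's theorem,
\begin{equation}\label{eq:vizing}
m(G)\le m^*(G)\le \Delta(G)+1 .
\end{equation}
Thus $m^*(G)=(1+o(1))d$ for every nearly regular graph of large degree.

Paths are much harder. The lower bound of order $\sqrt d$, due to Graham and Kleitman for complete graphs and to R\"odl \cite{R} in general, was improved for dense graphs by Milans \cite{M}. Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner \cite{B+} then proved that $m(G)\ge d/2^{O(\sqrt{\log d\log\log n})}$ for graphs on $n$ vertices. How close $m(G)$ is to $d$ depends on the graph. Alon \cite{A}, improving a result of Yuster \cite{Y}, observed that $m(G)\ge d$ for $d$-regular graphs of girth larger than $d$. On the other hand, Calderbank, Chung and Sturtevant \cite{C} showed that $m(K_n)\le(1/2+o(1))n$.

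Lavrov and Loh \cite{LL} and Martinsson \cite{Mart} studied random labelings of $K_n$, and Angel, Ferber, Sudakov and Tassion \cite{AFST} extended this study to $G_{n,p}$. The last of these papers shows that for $\log n/n\ll p\ll 1$, the longest increasing path in a random labeling of $G_{n,p}$ has length $(e+o(1))np$ whp (with probability tending to $1$). Less is known when the labeling is chosen by an adversary who sees the graph. De Silva, Molla, Pfender, Retter and Tait \cite{S} determined $m(G_{n,p})$ up to a factor of about $\log n$ for $p$ up to roughly $n^{-1/2}$. It was observed in \cite{B+} that the altitude is linear in $np$ when $G_{n,p}$ is sparse enough. Arguments of this type need the sets of about $np$ vertices to span few edges, and so they stop at $p=n^{-1/2}$. Beyond this point the best published lower bound is the general one from \cite{B+}.

Our main theorem determines the order of $m(G_{n,p})$ in the whole polynomial range, and gives close bounds on the constant.

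\begin{theorem}\label{main}
Let $0<\beta<1$ be fixed, let $np=n^{\beta+o(1)}$, and let $\ell$ be the smallest even integer larger than $1+1/\beta$. Then whp
\[
\max\left\{\frac{1-\beta}{1+\beta},\ 1-\frac{\beta}{1-\beta}\right\}-o(1)\ \le\ \frac{m(G_{n,p})}{np}\ \le\ 1-\frac1\ell+o(1).
\]
\end{theorem}

\noindent
Since $\ell\le 3+1/\beta$, both sides are $1-\beta+O(\beta^2)+o(1)$. So, to leading order, self-avoidance costs a fraction $\log (np)/\log n$ of the Graham--Kleitman bound.

The first lower bound in Theorem \ref{main} comes from a deterministic statement. It says that sparsity of the very small sets is enough to give linear altitude.

\begin{theorem}\label{local}
For all $\lambda\ge1$ and $\gamma,\eps>0$ there is $d_0$ such that the following holds. Let $G$ be a graph with $n$ vertices and average degree $d\ge d_0$, in which every set of $x\le n^{\gamma}$ vertices spans at most $\lambda x$ edges. Then
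\[
m(G)\ge(1-\eps)\frac{d}{2\lambda-1}.
\]
\end{theorem}

\noindent
If the hypothesis holds for all sets of size up to $d$, then this bound follows from a lemma of De Silva et al.\ \cite{S}. The point is that $n^\gamma$ may be an arbitrarily small power of $d$, and that nothing is lost in the constant. The proof uses a variant of the height tables of Milans \cite{M}. It follows the general plan of \cite{B+}: find a piece of the path, delete it, and rebuild the table. To avoid any loss, we let each edge contribute two units of height, and we do not pass to regular subgraphs.

The upper bound in Theorem \ref{main} rests on a labeling in which one edge of each short cycle is useless for paths. It applies to arbitrary graphs too.

\begin{theorem}\label{universal}
Let $k\ge2$ and $\eps>0$ be fixed. Every graph $G$ with $n$ vertices and maximum degree $\Delta\ge n^{1/k+\eps}$ satisfies
\[
m(G)\le\left(1-\frac1{2k}+o(1)\right)\Delta .
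\]
\end{theorem}

\noindent
Together with Theorem \ref{main}, this shows that the largest altitude of an $n$-vertex graph of maximum degree $n^\beta$ is $(1-\Theta(\beta))n^\beta$. For random graphs with $p\gg\log n/n$, our results give whp
\[
m(G_{n,p})=\Theta(np)\quad\text{if } p\le n^{-\eps},
\]
and
\[
m(G_{n,p})=(1+o(1))np\quad\text{if and only if } np=n^{o(1)}.
\]
(The ``if'' part of the last statement also follows from the lemma in \cite{S}.) In the range of \cite{AFST}, a random labeling is therefore better than the worst one by a factor of $e+o(1)$ exactly when the degree is subpolynomial.

Short cycles also refute the conjecture, recorded in \cite{S}, that the hypercube satisfies $m(Q_d)=d$. View $Q_4$ as the torus $\mathbb Z_4^2$. At each vertex with even coordinate sum, give the colors $1,2,3,4$ to the edges in the directions $(1,0),(0,1),(-1,0),(0,-1)$. This is a proper coloring, and a walk with colors $1,2,3,4$ has displacement $\pm\big((1,0)-(0,1)+(-1,0)-(0,-1)\big)=0$. Labeling the color classes in order gives $m(Q_4)\le3$. Splitting the coordinates of $Q_d$ into groups of four, we get $m(Q_d)\le d-\lfloor d/4\rfloor$.

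Finally, let us say what we do not prove. The two sides of Theorem \ref{main} do not coincide, and our lower bound tends to $0$ as $\beta\to1$. We do not determine the order of $m(G_{n,p})$ for $p=n^{-o(1)}$. In particular we do not determine the order of $m(K_n)$, which is what Chv\'atal and Koml\'os asked for.

\section{Auxiliary results}

We write $|P|$ for the length of a path $P$, and $e(A,B)$ for the number of adjacent pairs in $A\times B$. The altitude is monotone under taking subgraphs, and the altitude of a vertex-disjoint union is the maximum over the parts. Also $m(G_1\cup G_2)\le m(G_1)+m(G_2)$, since we may label $G_1$ first and the remaining edges afterwards.

We begin with the tools for the lower bound. Let $H$ be a graph whose edges have distinct positive integer labels $f(e)$. Give every vertex \emph{height} $0$, and process the edges from the largest label to the smallest. When an edge is processed and its endpoints have equal heights, both go up by $1$. Otherwise the lower endpoint goes up by $2$. Let $h_H(v,\tau)$ be the height of $v$ once all edges with labels larger than $\tau$ have been processed. Then
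\begin{equation}\label{eq:sum}
\sum_v h_H(v,0)=2e(H).
\end{equation}
If $uv$ is processed when $u$ and $v$ have heights $x$ and $y$, then the new height of $u$ is the median of $x$, $y+1$ and $x+2$. This is nondecreasing in $x$ and $y$, and it is at least $x$. Hence deleting edges can only lower the heights. The same is true if we start from other nonnegative integer heights.

Call an edge $uv$ \emph{$a$-high} in $H$ if both $h_H(u,f(uv))$ and $h_H(v,f(uv))$ are at least $a$. The following is an analog of the edge-deletion lemma of \cite{B+}.

\begin{lemma}\label{deletion}
Let $H'$ be obtained from $H$ by deleting $t$ edges, and let $a$ be an integer. Then at most $2t$ edges of $H'$ are $a$-high in $H$ but not in $H'$. This holds for any initial heights, provided they are the same in both graphs.
\end{lemma}

\begin{proof}
Consider the sum over all vertices of $\min\{\text{height},a\}$. Processing an edge $e$ whose endpoints have heights $x,y$ increases this sum by
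\[
c(e)=\min\{2,\ (a-x)_++(a-y)_+\}.
\]
This is nonincreasing in $x$ and $y$, and it vanishes exactly when $e$ is $a$-high. So $c_{H'}(e)\ge c_H(e)$ for all $e\in E(H')$, and the difference is at least $1$ for each edge in question. The final sum for $H'$ is at most the final sum for $H$. Therefore
\[
\sum_{e\in E(H')}c_{H'}(e)\le\sum_{e\in E(H)}c_H(e)\le\sum_{e\in E(H')}c_H(e)+2t,
\]
and the lemma follows.
\end{proof}

Return to zero initial heights. For $1\le a\le h_H(v,0)$ we call $(v,a)$ a \emph{cell}. It \emph{holds} the edge $e(v,a)$ whose processing first brings the height of $v$ to at least $a$. The following properties are immediate from the definition.
\begin{enumerate}[(T1)]
\item Every edge is held by at most two cells.
\item We have $h_H(v,\tau)\ge a$ if and only if $(v,a)$ is a cell with $f(e(v,a))>\tau$.
\item If $e(v,a)=vw$, then $h_H(w,f(vw))\ge a-1$ and $h_H(v,f(vw))\ge a-2$. In particular $e(v,a)$ is $(a-2)$-high.
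\end{enumerate}
From a cell $(v,a)$ holding $vw$ we may \emph{wait}, going to $(v,a-1)$, or \emph{move}, going to $(w,a-1)$. A sequence of such steps is a \emph{descent}. It can be continued until the second coordinate is $0$. By (T2) and (T3), the moves of a descent from $(v,a)$ form an increasing trail that starts at $v$ and has all labels at least $f(e(v,a))$.

Given a set $Z$ of vertices not containing $v$, the \emph{greedy descent avoiding $Z$} moves whenever $w$ is neither in $Z$ nor already visited. Otherwise it \emph{refuses} the edge and waits. It produces an increasing path $P$ in $H-Z$. The refused edges join $V(P)$ to $Z\cup V(P)$, and none of them is an edge of $P$. By (T1), at any stage
\begin{equation}\label{eq:greedy}
\text{number of steps}\ \le\ |P|+2\cdot(\text{number of refused edges}).
\end{equation}

The next lemma lets us get away from a set $U$ of used vertices at a small cost in height.

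\begin{lemma}\label{escape}
Let $k_0,J\ge1$ and $M\ge4$ be integers, and put $k_j=k_0M^j$. Let $H$ have at most $n$ vertices, let $(x,a)$ be a cell with $a>k_J$, and let $U$ be a set of vertices containing $x$. Suppose that $x$ has at most $k_0/4$ neighbors in $U$, and that
\begin{equation}\label{eq:sparseU}
e(U,W)<\tfrac16 k_0n^{-1/J}|W|\qquad\text{whenever }|W|\ge k_0/4 .
\end{equation}
Then there are an index $0\le j<J$, a vertex $y\notin U$, a number $\tau$, an increasing path $Q$ from $x$ to $y$, and a subgraph $F'\subseteq H-U$, such that:
\begin{enumerate}
\item $|Q|\le 2k_j$, the path $Q$ meets $U$ only in $x$, and its labels lie between $f(e(x,a))$ and $\tau$;
\item $h_{F'}(y,\tau)\ge k_{j+1}-2k_j-1$; and
\item every edge of $F'$ is $(a-k_{j+1}-1)$-high in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cell \emph{reached} if some descent from $(x,a)$ arrives at it without ever moving into $U$. Let $W_j$ be the set of $v\notin U$ such that $(v,a-k_j)$ is reached. Since we can always wait, $W_0\subseteq\cdots\subseteq W_J$. The cells $(x,b)$ with $a-k_0<b\le a$ hold at least $k_0/2$ different edges, and at most $k_0/4$ of these lead into $U$. So $|W_0|\ge k_0/4$. As $|W_J|\le n$, there is $j<J$ with
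\[
|W_{j+1}|\le n^{1/J}|W_j|.
\]

Put $b_0=a-k_{j+1}$. Let $F$ consist of the edges held by the reached cells $(v,b)$ with $v\notin U$ and $b>b_0$. Every such $v$ lies in $W_{j+1}$. By (T3), all edges of $F$ are $(b_0-1)$-high in $H$. We run the height process on $F$ with initial height $a$ on $U$ and $0$ elsewhere.

We claim that for every such cell $(v,b)$, the edge $e(v,b)$ is $(b-b_0-2)$-high in $F$, and that $v$ has height at least $b-b_0$ after this edge is processed. We use induction on $b$. Write $e(v,b)=vw$ and consider the moment just before $vw$ is processed.

At this moment $w$ has height at least $b-b_0-1$. This is clear if $w\in U$ or $b-1=b_0$. Otherwise $(w,b-1)$ is reached and holds an edge with a larger label, so the induction hypothesis applies. In the same way, using the cell $(v,b-2)$, the vertex $v$ has height at least $b-b_0-2$. Processing $vw$ therefore brings $v$ to height at least $b-b_0$, which proves the claim.

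Let $S$ be the set of edges held by the cells $(v,b)$ with $v\in W_j$ and $a-2k_j<b\le a-k_j$. These cells are reached, so $S\subseteq E(F)$. By the claim, all edges of $S$ are $(k_{j+1}-2k_j-1)$-high in $F$. By (T1) we have $|S|\ge k_j|W_j|/2$. Let $T$ be the set of edges of $F$ that meet $U$. By \eqref{eq:sparseU},
\[
|T|\le e(U,W_{j+1})<k_0|W_j|/6\le|S|/3 .
\]
Let $F'$ be obtained from $F$ by deleting $U$. By Lemma \ref{deletion}, some edge $e(v,b)=vy$ of $S\setminus T$, with $(v,b)$ as in the definition of $S$, is still $(k_{j+1}-2k_j-1)$-high in $F'$. The initial heights on $U$ have no effect on $F'$, so Property 2 holds with $\tau=f(vy)$. Property 3 was noted above.

A descent that reaches $(v,b)$, followed by the move to $y$, gives an increasing trail from $x$ to $y$ with at most $2k_j$ edges. Erasing its loops gives the required path $Q$.
\end{proof}

We turn to the tools for the upper bounds. Let $B$ be a bipartite graph with parts $A_0,A_1$, where indices are taken modulo $2$, and let $\ell\ge4$ be even. A \emph{placement} of an $\ell$-cycle of $B$ consists of a numbering $v_0,v_1,\ldots,v_\ell=v_0$ of its vertices along the cycle and an integer $\sigma\ge1$ with $v_0\in A_\sigma$. The placement \emph{occupies} the $\ell-1$ \emph{slots} $(v_i,\sigma+i)$, $1\le i\le\ell-1$. Note that the first vertex occupies no slot. This is the source of the saving.

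\begin{lemma}\label{labeling}
Suppose that $B$ is the union of edge-disjoint $\ell$-cycles, and that these have placements with $\sigma\le L$ in which no slot is occupied twice. Then $m(B)\le L+\ell$.
\end{lemma}

\begin{proof}
For $1\le i\le\ell$, we say that the edge $v_{i-1}v_i$ of a placed cycle has \emph{level} $\sigma+i$, \emph{tail} $v_{i-1}$ and \emph{head} $v_i$. It is \emph{opening} if $i=1$, \emph{closing} if $i=\ell$, and \emph{inner} otherwise. At level $j$ all heads lie in $A_j$ and all tails lie in $A_{j-1}$. Moreover, each vertex is the head of at most one non-closing edge of level $j$.

Order the edges by level. Within a level, put the closing edges first, then the inner edges, and then the opening edges. We first note that for $1\le i\le\ell-1$,
\begin{equation}\label{eq:consecutive}
\text{no edge at $v_i$ lies strictly between $v_{i-1}v_i$ and $v_iv_{i+1}$ in this order.}
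\end{equation}
Indeed, the other edges of level $\sigma+i$ at $v_i$ are closing, so they precede $v_{i-1}v_i$. A non-opening edge of level $\sigma+i+1$ at $v_i$ belongs to the cycle occupying the slot $(v_i,\sigma+i)$, so it is $v_iv_{i+1}$. The opening edges of that level come later.

We prove the following by induction along the order. If $P$ is an increasing path whose last edge $e$ has level $j$, then
\[
|P|\le
\begin{cases}
j-1&\text{if $P$ ends at the tail of $e$},\\
j&\text{if $P$ ends at the head of $e$ and $e$ is not closing},\\
j-2&\text{if $P$ ends at the head of $e$ and $e$ is closing}.
\end{cases}
\]
Suppose this holds for all edges before $e$. Let $P'$ be an increasing path, possibly of length $0$, all of whose edges precede $e$. Then:
\begin{enumerate}[(a)]
\item if $P'$ ends at the tail of $e$, then $|P'|\le j-1$;
\item if $P'$ ends at the head of $e$, then $|P'|\le j-2$.
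\end{enumerate}
For (a), the last edge of $P'$ either has level at most $j-1$, or has level $j$ and is traversed towards its tail. For (b), the last edge of $P'$ has level at most $j-2$, or has level $j-1$ and is traversed towards its tail, or has level $j$ and is traversed towards its head. In the last case it must be closing, as otherwise it and $e$ would be two non-closing edges of level $j$ with the same head. Paths of length $0$ satisfy (a) and (b) because $j\ge2$.

The first two cases of the induction follow from (b) and (a). In the third case we have $e=v_{\ell-1}v_0$ and $j=\sigma+\ell$. Let $i$ be smallest such that $P$ ends with $v_i,v_{i+1},\ldots,v_{\ell-1},v_0$. Since $P$ is a path, $i\ge1$, and the part $P'$ of $P$ up to $v_i$ does not end with the edge $v_{i-1}v_i$. By \eqref{eq:consecutive}, all edges of $P'$ precede $v_{i-1}v_i$. Applying (b) to that edge gives $|P'|\le\sigma+i-2$. Hence $|P|\le\sigma+i-2+(\ell-i)=j-2$.

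All levels are at most $L+\ell$, so the lemma follows.
\end{proof}

To find placements we use the following special case of the theorem of Ehard, Glock and Joos \cite{EGJ} on pseudorandom hypergraph matchings.

\begin{theorem}\label{EGJ}
Fix $r\ge2$ and $0<\delta<1$, and let $\Lambda\to\infty$. Let $\mathcal H$ be an $r$-uniform hypergraph with at most $\Lambda^{1/\delta}$ edges, in which every vertex lies in at most $\Lambda$ edges and every two vertices lie in at most $\Lambda^{1-\delta}$ edges. Let $\mathcal F$ be a collection of at most $\Lambda^{1/\delta}$ sets of edges of $\mathcal H$, each of size at least $\Lambda^{1+\delta}$. Then $\mathcal H$ has a matching that contains $(1+o(1))|F|/\Lambda$ members of each $F\in\mathcal F$.
\end{theorem}

\begin{lemma}\label{schedule}
Fix an even $\ell\ge4$ and $0<\delta\le1/2$, and let $D\to\infty$. Let $B$ be a bipartite graph with at most $D^{1/\delta}$ vertices and maximum degree at most $D$. Suppose that $B$ is the union of edge-disjoint $\ell$-cycles, and that no two vertices lie together on more than $D^{1-\delta}$ of these cycles. Then $m(B)\le(1-1/\ell+o(1))D$.
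\end{lemma}

\begin{proof}
Let $N=\lceil(1-1/\ell)D/2\rceil$ and consider the placements with $\sigma\le 2N$. Define an $\ell$-uniform hypergraph whose vertices are the given cycles and the slots. Each placement gives one edge, made of the cycle and the slots it occupies. Different placements give different edges.

A cycle has $2\ell$ numberings, and each of them allows $N$ values of $\sigma$. So every cycle has degree $\Lambda:=2\ell N$. A vertex of $B$ lies on at most $D/2$ cycles, so a slot has degree at most $(D/2)\cdot2(\ell-1)\le\Lambda$. A cycle and a slot lie together in at most $2\ell$ edges, two slots in at most $2\ell D^{1-\delta}$ edges, and two cycles in none.

For each vertex $v$ that lies on $c_v\ge D^{1/2}$ cycles, let $F_v$ be the set of all placements of these cycles. Then $|F_v|=c_v\Lambda$. By Theorem \ref{EGJ}, applied with $\delta/3$, there is a matching that places all but $o(D)$ of the cycles through each vertex. By Lemma \ref{labeling}, the placed cycles form a graph of altitude at most $2N+\ell$. The other cycles form a graph of maximum degree $o(D)$, which has altitude $o(D)$ by \eqref{eq:vizing}.
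\end{proof}

Lastly, we record how to pass to bipartite graphs. Let $q$ be even and let $V_1,\ldots,V_q$ be a partition of $V(G)$. The pairs of classes can be split into $q-1$ perfect matchings, so
\begin{equation}\label{eq:bipartite}
m(G)\le(q-1)\max_{i\ne j}m(G[V_i,V_j])+\max_i\Delta(G[V_i])+1 .
\end{equation}

\section{Proof of Theorem \ref{main}}

In this section we prove the three bounds of the main theorem in turn. The first one uses Theorem \ref{local}, which is proved in the next section. Write $G=G_{n,p}$ and $d=np$. Whp all degrees of $G$ are $(1+o(1))d$.

\paragraph{The first lower bound.}
Fix $\lambda>1/(1-\beta)$, and choose $\gamma>0$ with $(1-\beta-\gamma)\lambda>1$. For $x\le n^\gamma$, the probability that some $x$ vertices span more than $\lambda x$ edges is at most
\[
n^x\binom{x^2}{\lceil\lambda x\rceil}p^{\lceil\lambda x\rceil}\le\big(n\,(e\cdot xp)^{\lambda}\big)^x=n^{-\Omega(x)}.
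\]
So whp $G$ satisfies the hypothesis of Theorem \ref{local}. Letting $\lambda$ tend to $1/(1-\beta)$ gives $m(G)\ge\big(\frac{1-\beta}{1+\beta}-o(1)\big)d$.

The same calculation applies to every $p$ with $\log n/n\ll p\le n^{\beta-1}$. This justifies the lower bounds stated after Theorem \ref{universal}.

\paragraph{The second lower bound.}
Here we may assume that $\beta<1/2$. We use the pedestrian argument of Friedgut (see \cite{W}), in the form given for paths in \cite{LL}. De Silva et al.\ \cite{S} combined it with a union bound, and we sharpen their count.

Put a pedestrian on each vertex and call out the edges in increasing order. The two pedestrians on the current edge swap places, unless this would take one of them to a vertex he has already visited. In that case the edge is \emph{refused}. Every pedestrian traces an increasing path, and both endpoints of a refused edge lie on one of these paths.

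The \emph{history} of the process is the set of edges on which a swap occurs, together with the relative order of every two of them that share a vertex. The history determines all the paths.

\begin{claim}\label{histories}
There are at most $n^n(4n)^x$ possible histories with $x$ edges.
\end{claim}

\begin{proof}
We split the history into layers, as in the normal form of Cartier and Foata \cite{CF}. Put an edge in layer $1$ if no earlier edge of the history meets it. Otherwise put it one layer above the highest earlier edge that meets it. The layers are matchings and they determine the history. Every edge of layer $i+1$ meets an edge of layer $i$.

There are at most $n^n$ choices for the first layer. For each edge of a later layer, mark one of its endpoints that is covered by the previous layer. For each edge of the history, we record two bits that say which of its endpoints are marked for the next layer. We also list the unmarked endpoints of the edges in the later layers, layer by layer and in the order of their marked endpoints. The layers can be recovered one by one from this information, and it takes at most $4^xn^x$ values.
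\end{proof}

Fix a small $\eps>0$ and put
\[
k=\left(\frac{1-2\beta}{1-\beta}-\eps\right)d,\qquad y=\left\lceil\left(\frac{\beta}{1-\beta}+\frac\eps2\right)\frac{nd}2\right\rceil .
\]
Suppose that $e(G)=(1+o(1))nd/2$ and that some labeling has no increasing path longer than $k$. Then its history has $x\le nk/2$ edges, and at least $y$ edges are refused.

Now fix a history with $x$ edges in which all paths have length at most $k$. At most $nd^2$ pairs of vertices lie on a common path. The probability that $G$ contains the history and $y$ further such pairs is at most
\[
p^x\binom{nd^2}{y}p^y\le p^x\,(O(dp))^y=p^x\,n^{-(1-2\beta+o(1))y}.
\]
By Claim \ref{histories}, the sum of these probabilities over all histories is at most
\[
n^{n+2}(4d)^{nk/2}\,n^{-(1-2\beta+o(1))y}
=\exp\left(-\Big(\beta\eps+(1-2\beta)\frac\eps2+o(1)\Big)\frac{nd}{2}\log n\right)=o(1).
\]
Hence whp $m(G)>k$, as required.

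\paragraph{The upper bound.}
Fix a large even $q$. By monotonicity we may assume that $q$ divides $n$. Split the vertices into $q$ classes of size $n_0=n/q$, and let $B$ be the bipartite subgraph of $G$ between two of the classes. Put
\[
D=n_0p,\qquad \Lambda=D^{\ell-1}/n_0 .
\]
Since $(\ell-1)\beta>1$, both $D$ and $\Lambda$ are at least a positive power of $n$. Whp every vertex of $G$ has $(1+o(1))D$ neighbors in each class. By \eqref{eq:bipartite}, it is enough to show that whp $m(B)\le(1-1/\ell+o(1))D$, and then to let $q\to\infty$.

\begin{claim}\label{paths}
Whp the following hold in $B$. For $1\le i\le \ell-1$, any two distinct vertices are joined by at most $n^{o(1)}\max\{1,D^i/n_0\}$ paths of length $i$. Any two vertices on opposite sides are joined by $(1+o(1))\Lambda$ paths of length $\ell-1$.
\end{claim}

\begin{proof}
We use the inequality of Kim and Vu \cite{KV}. Let $Y$ be a polynomial of fixed degree $i$, with nonnegative coefficients, in at most $n^2$ independent indicator variables. Let $E'$ bound the expectations of all its partial derivatives of positive order. Then, with probability $1-n^{-\omega(1)}$,
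\[
|Y-\E Y|=O\left(\sqrt{E'\max\{E',\E Y\}}\,\log^{2i}n\right).
\]
Let $Y$ count the paths of length $i$ between two given vertices. If the parity is right, then $\E Y=(1+o(1))D^i/n_0$, and otherwise $Y=0$. Once some edges of the path are prescribed, it remains to choose segments between prescribed vertices, of total length at most $i-1$. A segment of length $j\ge1$ contributes a factor of at most $D^j/n_0$ to the expectation. So we can take $E'=O(\max\{1,D^{i-1}/n_0\})$. Both statements follow by a union bound.
\end{proof}

By Claim \ref{paths}, every edge of $B$ lies on $(1+o(1))\Lambda$ cycles of length $\ell$, and so every vertex lies on $(1+o(1))D\Lambda/2$ of them. A cycle through two given edges is determined by two paths of total length $\ell-2$, so there are at most $n^{o(1)}\max\{1,\Lambda/D\}$ such cycles. A cycle through two given vertices is determined by two paths of positive lengths adding up to $\ell$. As $D\le n_0$, there are at most $n^{o(1)}\Lambda$ such cycles.

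Apply Theorem \ref{EGJ}, with $(1+o(1))\Lambda$ in place of $\Lambda$ and a small $\delta$, to the hypergraph whose vertices are the edges of $B$ and whose edges are the $\ell$-cycles. For each vertex of $B$, put in $\mathcal F$ the set of cycles through it. For each pair of vertices, put in $\mathcal F$ a set of exactly $\lceil\Lambda D^{1/2}\rceil$ cycles that includes all cycles through this pair.

We obtain edge-disjoint $\ell$-cycles that cover all but $o(D)$ edges at each vertex, with at most $2D^{1/2}$ of them through any pair of vertices. By Lemma \ref{schedule}, their union has altitude at most $(1-1/\ell+o(1))D$. By \eqref{eq:vizing}, the uncovered edges add $o(D)$. This completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{local}}

The greedy descent finds paths of the right length as long as they have fewer than $n^\gamma$ vertices. We then show that the range of lengths can be raised to a fixed power larger than $1$, at an arbitrarily small cost in the constant. A bounded number of such steps finishes the proof.

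Fix a labeling of $G$. We may assume that $n$ is large, since $n>d\ge d_0$. Put $s=\lfloor2\lambda\rfloor+1$ and $\eta=1/(2s)$. As $s^2>2\lambda s$, the graph $G$ contains no $K_{s,s}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, for all sets $U,W$ of vertices,
\begin{equation}\label{eq:KST}
e(U,W)\le s\big(|U|^{1-1/s}|W|+|U|\big).
\end{equation}

For $K\ge 1$ and $0\le\rho\le1$, let $\mathcal P(K,\rho)$ be the following statement.
\begin{quote}
Let $H\subseteq G$, let $v$ be a vertex of $H$, let $\tau\ge0$, and let $Z$ be a set of vertices not containing $v$. Then for every integer $1\le k\le\min\{K,h_H(v,\tau)\}$, there is an increasing path in $H-Z$ that starts at $v$, uses only labels larger than $\tau$, and has length at least $\rho k-4s(|Z|+1)$.
\end{quote}
There is nothing to prove when $|Z|>k/(4s)$, so in verifying this statement we always assume that $|Z|\le k/(4s)$.

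\begin{claim}\label{base}
The statement $\mathcal P(n^\gamma/3,\rho_0)$ holds with $\rho_0=1/(2\lambda-1)$.
\end{claim}

\begin{proof}
Run the greedy descent avoiding $Z$ from the cell $(v,k)$ for all $k$ steps, and let $P$ be the resulting path. The set $Z\cup V(P)$ has at most $2k+1\le n^\gamma$ vertices. It spans both the edges of $P$ and the refused edges. So at most $\lambda(|Z|+|P|+1)-|P|$ edges are refused, and \eqref{eq:greedy} gives
\[
k\le(2\lambda-1)|P|+2\lambda(|Z|+1).
\]
Since $2\lambda\rho_0\le2$, the claim follows.
\end{proof}

\begin{claim}\label{step}
Fix $0<\eps\le\rho\le1$, and let $n$ be large. If $K\ge n^{\gamma/2}$ and $\mathcal P(K,\rho)$ holds, then so does $\mathcal P(K^{1+\eta},\rho-\eps)$.
\end{claim}

\begin{proof}
Let $H,v,\tau,Z,k$ be given. We may assume that $K<k\le K^{1+\eta}$. Put
\[
M=\left\lceil\frac{64s}\eps\right\rceil,\quad J=\left\lceil\frac4{\eta\gamma}\right\rceil,\quad k_0=\left\lfloor\frac K{M^{J+1}}\right\rfloor,\quad k_j=k_0M^j,\quad q=\lceil k^\eta\rceil .
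\]
Then $k_0=\Theta(K)$, $k_J\le K/M$, $q\le k_0$ and $n^{1/J}\le K^{\eta/2}$. Also $k^{1-1/s}\le K^{1-\eta}$ and $k^{1-\eta}\le K^{1-\eta^2}$.

First run the greedy descent avoiding $Z$ from $(v,k)$ until it has made $q$ moves. By \eqref{eq:greedy} and \eqref{eq:KST}, the number of steps taken up to any point of this run is at most
\[
q+2s\big((2k)^{1-1/s}(q+1)+|Z|+q+1\big)=2s|Z|+o(k)<k .
\]
So the descent does make $q$ moves. By (T3), the edges of the resulting path are $a_0$-high in $H$ for an integer $a_0=k-2s|Z|-o(k)$.

We now extend the path in rounds. We maintain an integer $a$, initially $a_0$, and a path $P$ such that:
\begin{enumerate}
\item $P$ is an increasing path in $H-Z$ that starts at $v$ and has labels larger than $\tau$;
\item $P$ has at least $q$ edges, and the last $q$ of them are $a$-high in $H$; and
\item $|P|\ge(\rho-\eps/2)(a_0-a)$.
\end{enumerate}
If $|P|\ge k$ we are done. If $a\le k_J$ we are also done, because $k_J\le\eps k/64$ and so
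\[
|P|\ge(\rho-\eps/2)(k-2s|Z|-\eps k/4)\ge(\rho-\eps)k-2s|Z| .
\]

Otherwise put $U=Z\cup V(P)$, so that $|U|\le2k$. Apply \eqref{eq:KST} with $W$ being the set of the last $q$ vertices of $P$. It shows that one of these vertices, say $x$, has at most
\[
s\big((2k)^{1-1/s}+2k/q\big)=O(K^{1-\eta^2})\le k_0/4
\]
neighbors in $U$. The edge by which $P$ enters $x$ is $a$-high. Hence $(x,a)$ is a cell of $H$, and it holds an edge with a larger label. Furthermore, if $|W|\ge k_0/4$, then \eqref{eq:KST} gives
\[
\frac{e(U,W)}{|W|}\le s\left((2k)^{1-1/s}+\frac{8k}{k_0}\right)=O(K^{1-\eta})=o(k_0n^{-1/J}).
\]
Thus Lemma \ref{escape} applies. Let $j,y,\tau',Q,F'$ be what it provides.

Apply $\mathcal P(K,\rho)$ to the graph $F'$, the vertex $y$, the time $\tau'$, the set $V(Q)\setminus\{y\}$ and the integer $k_{j+1}-2k_j-1$. We get an increasing path $R$ in $F'$ that starts at $y$, meets $Q$ only in $y$, has labels larger than $\tau'$, and satisfies
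\[
|R|\ge\rho(k_{j+1}-2k_j-1)-4s(2k_j+1)\ge\rho k_{j+1}-15sk_j .
\]
Cut $P$ at $x$, which removes fewer than $q\le k_j$ edges, and then append $Q$ and $R$. Apart from $x$, both $Q$ and $R$ avoid $U$, so Property 1 is preserved. Replace $a$ by $a-k_{j+1}-1$. The length of the path has grown by at least
\[
\rho k_{j+1}-16sk_j\ge(\rho-\eps/4)k_{j+1}\ge(\rho-\eps/2)(k_{j+1}+1),
\]
which gives Property 3. Finally, $|R|\ge\eps Mk_0/2\ge q$, and all edges of $F'$ are $a$-high in $H$ for the new value of $a$. This gives Property 2.

Since $a$ decreases in every round, the process ends, and the claim is proved.
\end{proof}

To finish, assume as we may that $\eps<1$, and let $I\ge1$ be an integer with $(1+\eta)^I\gamma/2\ge1$. Start from Claim \ref{base} and apply Claim \ref{step} $I$ times, with $\eps\rho_0/(2I)$ in place of $\eps$. This shows that $\mathcal P(n,(1-\eps/2)\rho_0)$ holds. By \eqref{eq:sum}, some vertex $v$ has $h_G(v,0)\ge\lceil d\rceil$. Taking $H=G$, $\tau=0$ and $Z=\emptyset$, we obtain an increasing path of length at least
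\[
(1-\eps/2)\rho_0d-4s\ge(1-\eps)\rho_0d .
\]
This completes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{universal}}

We follow the proof of the upper bound in Theorem \ref{main}. The difference is that the cycles are now found greedily.

Fix a large even $q$ and split the vertices at random into $q$ classes. By Chernoff's bound, there is a partition in which every vertex has at most $D=(1+o(1))\Delta/q$ neighbors in each class. By \eqref{eq:bipartite}, it is enough to show that $m(B)\le(1-\frac1{2k}+o(1))D$ for the bipartite graph $B$ between any two classes.

Put $\delta=\min\{\eps/4,1/(2k)\}$, and note that $n\le D^{1/\delta}$. Choose a maximal family of edge-disjoint $2k$-cycles in $B$ such that every two vertices lie together on at most $\lfloor D^{1-\delta}\rfloor$ of them. By Lemma \ref{schedule}, the union of these cycles has altitude at most $(1-\frac1{2k}+o(1))D$. It remains to show that the graph $B'$ of the unused edges has altitude $o(D)$.

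Call a pair of vertices \emph{full} if it lies on exactly $\lfloor D^{1-\delta}\rfloor$ chosen cycles. Each vertex lies on at most $D/2$ chosen cycles, so it belongs to at most $z:=2kD^\delta$ full pairs. By maximality, the vertex set of every $2k$-cycle in $B'$ contains a full pair.

Let $B''$ be any subgraph of $B'$, with $x$ vertices, say. Select each of its vertices independently with probability $1/(4z)$. \emph{Retain} an edge $uv$ of $B''$ if $u$ and $v$ are selected and no selected vertex forms a full pair with $u$ or with $v$. An edge that is not itself a full pair is retained with probability at least $1/(32z^2)$.

No two vertices covered by retained edges form a full pair, so the retained edges contain no $2k$-cycle. By the theorem of Bondy and Simonovits \cite{BS}, there are at most $100k\,x^{1+1/k}$ of them. Taking expectations,
\[
e(B'')\le zx+32z^2\cdot100k\,x\,n^{1/k}=O(n^{1/k+\eps/2})\,x=o(D)\,x .
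\]
Hence $B'$ is $o(D)$-degenerate. It is therefore a union of $o(D)$ forests, and each forest is a union of two star forests. A star forest has no path of length $3$, so $m(B')=o(D)$. This completes the proof. \hfill$\Box$

\end{document}
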